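\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Harer--Zagier recursions in $\beta$ ensembles]{Pearson pairs and Harer--Zagier recursions in $\beta$ ensembles and their $q$-deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spectral moments of the GUE satisfy the Harer--Zagier recursion, whose length does not depend on the matrix size. For the classical $\beta$ ensembles, analogues have been known when $\beta$ or $4/\beta$ is an even integer. We prove that for each of the Gaussian, Laguerre and Jacobi weights such a recursion exists if and only if $\beta$ is rational. For $\beta/2=r/s$ in lowest terms the density satisfies a linear differential equation of order $rs+r+s$, and the $n$-point correlation function satisfies a linear system of rank at most $(rs+r+s)^n$. The order is shown to be the least possible for the Laguerre and Jacobi weights with generic parameters. The same dichotomy is established for the $(q,t)$ ensembles with little $q$-Laguerre and little $q$-Jacobi weights, where a recursion exists if and only if $t$ is a rational power of $q$.
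\end{abstract}

\maketitle

\section{Introduction}

\subsection{Recursions for the moments of classical $\beta$ ensembles}
For $\beta>0$, the $\beta$ ensemble with weight $w$ has the eigenvalue probability density function
\begin{equation}\label{1.1}
\cP(x_1,\dots,x_N)\propto\prod_{l=1}^N w(x_l)\,|\Delta(x)|^\beta,\qquad \Delta(x)=\prod_{j<k}(x_k-x_j).
\end{equation}
Throughout we write $\theta=\beta/2$. The Gaussian, Laguerre and Jacobi weights are
\begin{equation}\label{1.2}
e^{-x^2/2},\qquad x^ae^{-x}\chi_{x>0},\qquad x^a(1-x)^b\chi_{0<x<1}\qquad(a,b>-1).
\end{equation}
They satisfy the Pearson equation $(\sigma w)'=\tau w$ with $\sigma=1,\ x,\ x(1-x)$ respectively, and with $\tau$ of degree one. Let $\rho_{(n),N}$ denote the $n$-point correlation function. The spectral moments are $m_{k,N}=\int x^k\rho_{(1),N}(x)\,dx$.

For the Gaussian weight and $\beta=2$, Harer and Zagier \cite{HZ86} found that
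\begin{equation}\label{1.3}
(k+1)m_{2k,N}=(4k-2)N\,m_{2k-2,N}+(k-1)(2k-1)(2k-3)\,m_{2k-4,N}.
\end{equation}
The strength of (\ref{1.3}) is that it is linear, involves only the density, and has the same shape for every $N$. Accordingly, by a \emph{Harer--Zagier recursion} we mean a relation
\begin{equation}\label{1.4}
\sum_{l=0}^L c_l(k,N)\,m_{k+l,N}=0\qquad(N\ge1,\ k\ge k_0),
\end{equation}
where the $c_l$ are polynomials, not all zero. It is equivalent to a linear differential equation for $\rho_{(1),N}$ with coefficients polynomial in $x$ and $N$ (Lemma \ref{L3.1}).

For $\beta=2$ such recursions are known in the Laguerre and Jacobi cases \cite{HT03,Le04,CMOS19}. The Gaussian cases $\beta=1,4$ were treated in \cite{Le09,WF14}. The most general result we know of is due to Rahman and Forrester \cite{RF21}. They use duality formulas to obtain an equation of order $\beta+1$ for even $\beta$, and an equation of the same order at the dual value $4/\beta$. These equations are the basis of recent work on edge expansions \cite{FRS26}. The method relies on $\prod_l|x-x_l|^\beta$ being a polynomial, and it does not reach, for example, $\beta=3$.

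\subsection{The rationality criterion}
We determine all $\beta$ for which a recursion exists.

\begin{theorem}\label{T1}
Fix one of the weights (\ref{1.2}), with any $a,b>-1$. The moments satisfy a Harer--Zagier recursion if and only if $\beta$ is rational.
\end{theorem}

For rational $\beta$ we use the notation
\begin{equation}\label{1.5}
\theta=r/s\ \text{ in lowest terms},\qquad d=rs+r+s.
\end{equation}
The existence half of Theorem \ref{T1} comes from the case $n=1$ of a statement about all correlation functions.

\begin{theorem}\label{T2}
Assume (\ref{1.5}) and let $n\ge1$. There is a differential operator $\mathcal D_n$ in $x_1,\dots,x_n$, of total order at most $d-1$, such that for all $N\ge n$
\begin{equation}\label{1.6}
\partial_{x_1}^{\,d}\rho_{(n),N}=\mathcal D_n\,\rho_{(n),N}
\end{equation}
at distinct points in the interior of the support. The coefficients of $\mathcal D_n$ are polynomials in $N$, $a$, $b$, the $x_j$, $1/\sigma(x_1)$ and the $1/(x_1-x_j)$. Consequently the partial derivatives of $\rho_{(n),N}$ span a space of dimension at most $d^n$ over the rational functions.
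\end{theorem}

The values of $\beta$ covered by \cite{RF21} are those with $r=1$ or $s=1$, and there $d$ equals the known order. In the Gaussian case we obtain a recursion with at most $d$ terms. This gives three terms for $\beta=2$, five for $\beta=1,4$, and eleven for $\beta=3,4/3$. For odd $\beta$ the Gaussian equation is written explicitly in Proposition \ref{P3.3}. Differential equations for the correlation functions of the ${\rm Sine}_\beta$ and ${\rm Airy}_\beta$ processes follow by a limit (Corollary \ref{C3.4}).

The order $d$ cannot be lowered in general. Put
\begin{equation}\label{1.7}
\alpha(\nu)=\nu\big(a+1+\theta(\nu-1)\big),\qquad S=\{j-i/\theta:\ 0\le i\le r,\ 0\le j\le s\}.
\end{equation}
The only coincidence in $S$ is between $(i,j)=(0,0)$ and $(r,s)$, so $|S|=d$.

\begin{theorem}\label{T3}
Assume (\ref{1.5}). Suppose that the Laguerre moments satisfy (\ref{1.4}) for all $a>-1$, with the $c_l$ polynomials in $k,N,a$. Then $c_0$ is divisible by
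\[
\prod_{\nu\in S}\big(k+\alpha(\nu)\big).
\]
In the Laguerre and Jacobi cases, $d$ is the least order of a linear differential equation for $\rho_{(1),N}$ with coefficients polynomial in $x$, $N$ and the parameters of the weight.
\end{theorem}

We do not prove minimality of $d$ for the Gaussian weight.

\subsection{$q$-deformed ensembles}
Forrester, Li, Shen and Yu \cite{FLSY} studied the moments of the $\beta=2$ ensembles on a $q$-lattice, and asked whether they satisfy linear recurrences. Later work gave closed formulas and limiting densities \cite{BFO24,BJM26}, and recurrences after randomising $N$ \cite{Co21}. We consider the question for general $\beta$.

Let $0<q<1$ and $t=q^\theta$. Take the little $q$-Jacobi weight
\begin{equation}\label{1.8}
w(x)=x^a\frac{(qx;q)_\infty}{(qcx;q)_\infty},\qquad a>-1,\quad c<1/q,
\end{equation}
which for $c=0$ is the little $q$-Laguerre weight. The $(q,t)$ ensemble is supported on the configurations with $x_1\in q^{\mathbb Z_{\ge0}}$ and $x_{i+1}\in tx_iq^{\mathbb Z_{\ge0}}$, and has probabilities
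\begin{equation}\label{1.9}
\cP(x)\propto\prod_{i=1}^Nx_iw(x_i)\prod_{i<j}x_i^{2\theta}\Big(1-\frac{x_j}{x_i}\Big)\frac{(qx_j/(tx_i);q)_\infty}{(tx_j/x_i;q)_\infty}.
\end{equation}
For $t=q$ this is (\ref{1.1}) with $\beta=2$, taken with respect to the Jackson integral. We again write $m_{k,N}=\av{\sum_ix_i^k}$.

\begin{theorem}\label{T4}
The moments of (\ref{1.9}) satisfy a recursion
\begin{equation}\label{1.10}
\sum_{l=0}^Lc_l(q^k,t^k,t^N)\,m_{k+l,N}=0\qquad(N\ge1,\ k\ge k_0),
\end{equation}
with polynomial coefficients that are not all zero as functions of $(k,N)$, if and only if $\theta$ is rational.
\end{theorem}

The little $q$-Laguerre question of \cite[\S2.3]{FLSY} is the case $t=q$, $c=0$. The two-sided lattice of the discrete $q$-Hermite weight is not considered here.

\subsection{Methods and related work}
The two viewpoints of \cite{FLSY}, Schur averages and the Pearson equation, become for general $\beta$ Jack averages and the loop equations. In Section \ref{S2} we combine them. The loop equations form a triangular system. For rational $\beta$ one diagonal entry vanishes, and the Jack averages show that the freed equation is a non-trivial constraint. Theorem \ref{T2} is deduced in Section \ref{S3}. Irrational $\beta$ is treated in Section \ref{S4}, minimality in Section \ref{S5}, and the $q$ case in Section \ref{S6}.

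Rational $\beta$ is known to be special in other respects. Ha \cite{Ha95} and Okounkov \cite{Ok97} obtained integral formulas for bulk correlations at rational coupling. Bourgade and Huang \cite{BH26} use deformed Calogero--Moser--Sutherland equations to show that, for rational $\beta$, the loop equations characterise ${\rm Sine}_\beta$ and ${\rm Airy}_\beta$. Such equations for ratios of characteristic polynomials appear in \cite{DL15}. The device in Section \ref{S6} of balancing $r$ insertions of one kind against $s$ of another is adapted from this circle of ideas. The algebra of Section \ref{S2} reflects the singular vectors of Virasoro Fock modules \cite{FF90,MY95}, and the residue argument of Section \ref{S5} is modelled on Zamolodchikov's recursion \cite{Za84}. No representation theory is needed for the proofs.

\section{Jack averages and the Pearson equation}\label{S2}

\subsection{Averages over Jack polynomials}
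Let $\Lambda=\bigoplus_n\Lambda_n=\mathbb R[p_1,p_2,\dots]$ be the graded algebra of symmetric functions. Write $e_j$ and $M_\lambda$ for the elementary and monomial symmetric functions. Partitions of a given size are ordered lexicographically. The Jack polynomial $P_\lambda$ with parameter $1/\theta$ is $M_\lambda$ plus a combination of the $M_\mu$ with $\mu<\lambda$. Put
\[
[x]_\lambda=\prod_{(i,j)\in\lambda}\big(x+j-1-\theta(i-1)\big),
\]
and let $[0]'_\lambda$ be $[0]_\lambda$ with the box $(1,1)$ omitted. Let $h_\lambda$ and $h'_\lambda$ be the products over the boxes of $\lambda$ of ${\rm arm}+\theta\,{\rm leg}+\theta$ and ${\rm arm}+\theta\,{\rm leg}+1$ respectively.

We use the following known formulas. The power sums expand as \cite{HSS92}, \cite[Ch.~VI.10]{Ma95}
\begin{equation}\label{2.1}
p_k=k\sum_{|\lambda|=k}\frac{[0]'_\lambda}{h'_\lambda}P_\lambda .
\end{equation}
With
\begin{equation}\label{2.2}
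A=\theta N,\qquad B=a+1+\theta(N-1),\qquad C=a+b+2+2\theta(N-1),
\end{equation}
and $\lambda$ having at most $N$ parts, Kadell's integral \cite{Ka97} for the Jacobi ensemble and its Laguerre limit read
\begin{equation}\label{2.3}
\av{P_\lambda(x)}^{(J)}=\frac{[A]_\lambda[B]_\lambda}{h_\lambda[C]_\lambda},\qquad
\av{P_\lambda(x)}^{(L)}=\frac{[A]_\lambda[B]_\lambda}{h_\lambda}.
\end{equation}
For $a>|\lambda|-1$ one also has (see \cite{FD16})
\begin{equation}\label{2.4}
\av{P_\lambda(1/x_1,\dots,1/x_N)}^{(L)}=(-1)^{|\lambda|}\frac{[A]_\lambda}{h_\lambda[-a]_\lambda}.
\end{equation}

\subsection{The loop equations}
For $k\ge0$ define the operator on $\Lambda$
\[
\cL_k=\sum_{n\ge1}np_{n+k+1}\frac{\partial}{\partial p_n}+(1-\theta)kp_{k+1}+\theta\sum_{l=1}^kp_lp_{k+1-l},
\]
which raises the degree by $k+1$. Set also $\cL_{-1}=\sum_nnp_n\partial/\partial p_n-N-\theta N(N-1)$ and $p_0=N$. Unless stated otherwise, elements of $\Lambda$ are evaluated at
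\[
u_i=\frac1{z-x_i}\qquad(i=1,\dots,N),
\]
with $z$ outside the support. Since $\partial_{x_i}u_i=u_i^2$ and $u_i-u_j=(x_i-x_j)u_iu_j$, we have
\begin{equation}\label{2.5}
\cL_kf=|\Delta(x)|^{-\beta}\sum_{i=1}^N\partial_{x_i}\big(u_i^kf\,|\Delta(x)|^\beta\big)\qquad(k\ge-1).
\end{equation}
In particular $\cL_0$ acts as $-\partial_z$, and differentiating (\ref{2.5}) in $z$ gives $[\cL_0,\cL_k]=k\cL_{k+1}$.

The Pearson equation says that $\sigma w'/w=\eta$, where $\eta=\tau-\sigma'$ has degree at most one. Expanding $\sigma$ and $\eta$ about $z$, with $x_i=z-1/u_i$, gives for $k\ge1$
\begin{equation}\label{2.6}
\sum_{i=1}^N\partial_{x_i}\big(\sigma(x_i)u_i^kf\,\cP\big)=(\cE_kf)\,\cP,
\end{equation}
where
\[
\cE_k=\sigma(z)\cL_k-\sigma'(z)\cL_{k-1}+\tfrac12\sigma''\cL_{k-2}+\eta(z)p_k-\eta'p_{k-1}.
\]
The function $\sigma(x_i)\cP$ is absolutely continuous in $x_i$ and vanishes at the ends of the support, so $\av{\cE_kf}=0$. The part of $\cE_kf$ of highest degree is $\sigma(z)\cL_kf$. Hence the average of any element of
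\[
I_n=\sum_{k\ge1}\cL_k\Lambda_{n-k-1}\subset\Lambda_n
\]
reduces to averages of elements of lower degree.

\subsection{A resonance at rational $\beta$}
Since $\av{p_{n+1}}$ is a multiple of $\partial_z^n\av{p_1}$, a differential equation arises when some $p_{n+1}$ lies in $I_{n+1}$.

\begin{proposition}\label{P2.1}
Assume (\ref{1.5}). Then $\Lambda_n=\mathbb Rp_n+I_n$ for $1\le n\le d$, and $p_{d+1}\in I_{d+1}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a triangular system.} Let $\lambda$ have largest part $k+1\ge2$, occurring $m$ times, and let $\mu$ be $\lambda$ with one such part removed. Put $g_i=u_i^kM_\mu(u^{(i)})$, where $u^{(i)}$ omits $u_i$. As $p_j(u^{(i)})=p_j-u_i^j$, we can write $g_i=\sum_{l\ge k}u_i^lf_l$ with $f_l\in\Lambda$ independent of $i$ and $N$. Define
\[
R_\lambda=\sum_{l\ge k}\cL_lf_l\in I_{|\lambda|},\qquad\text{and note that}\qquad\sum_{l\ge k}p_{l+1}f_l=\sum_iu_ig_i=mM_\lambda .
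\]
By (\ref{2.5}),
\[
R_\lambda=\sum_iu_i^2\frac{\partial g_i}{\partial u_i}+2\theta\sum_{i<j}u_iu_j\frac{g_i-g_j}{u_i-u_j}.
\]
The first sum is $kmM_\lambda$. In the second, $g_i-g_j$ is a sum of terms $u_i^ku_j^e-u_i^eu_j^k$, with $0\le e\le k+1$, times monomials in the other variables. The terms with $e=k+1$ contribute $-2\theta\binom m2M_\lambda$. Those with $e\le k$ contribute monomials of degree at most $k$ in each of $u_i,u_j$, whose partitions are smaller than $\lambda$. Thus
\begin{equation}\label{2.7}
R_\lambda=m\big(k-\theta(m-1)\big)M_\lambda+(\text{a combination of }M_\nu,\ \nu<\lambda).
\end{equation}
The leading coefficient vanishes exactly when $(k,m-1)$ is a positive multiple of $(r,s)$. For $|\lambda|\le d+1=(r+1)(s+1)$ this happens only for the rectangle $\square$ with $s+1$ parts equal to $r+1$. Therefore
\begin{equation}\label{2.8}
\Lambda_n=\mathbb Re_n+I_n\qquad(1\le n\le d).
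\end{equation}
For $\lambda=(2,1^{j-1})$ we have $g_i=u_ie_{j-1}(u^{(i)})$, and the same calculation gives
\begin{equation}\label{2.9}
R_{(2,1^{j-1})}=\cL_0e_j+\theta j(j+1)e_{j+1}.
\end{equation}
Now $\cL_0I_j\subset I_{j+1}$ by the commutation relation, and $\cL_0p_j=jp_{j+1}$. By induction $p_j\equiv(-\theta)^{j-1}j!\,e_j$ modulo $I_j$. With (\ref{2.8}) this proves the first assertion. It remains to show that $e_{d+1}\in I_{d+1}$.

\emph{Step 2: a linear functional.} In this step $\Lambda$ is evaluated at the eigenvalues $x_i$ of the Jacobi ensemble. Integrating $\sum_i\partial_{x_i}(x_i^{k+1}(1-x_i)f\cP)$ gives, for $k\ge1$,
\[
\av{(\cL_k+Cp_{k+1})f}^{(J)}=\av{(\cL_{k-1}+(A+B+1-\theta)p_k)f}^{(J)}.
\]
By (\ref{2.3}) both sides are rational in $(A,B,C)$. The values (\ref{2.2}) with $N$ large are Zariski dense, so this is an identity of rational functions. Take $f\in\Lambda_{n-k-1}$ and let $A=B\to\infty$. The right side is $O(A^{2n-1})$, so the coefficient of $A^{2n}$ on the left vanishes. In terms of the functional $\Phi_C(P_\lambda)=1/(h_\lambda[C]_\lambda)$, this says $\Phi_C((\cL_k+Cp_{k+1})f)=0$. Hence
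\begin{equation}\label{2.10}
\Phi_C(R_\lambda)=-mC\,\Phi_C(M_\lambda).
\end{equation}

\emph{Step 3.} Let $W\subset\Lambda_{d+1}$ be the span of the $M_\lambda$ with $\lambda<\square$, which is also the span of the corresponding $P_\lambda$. For $|\lambda|=d+1$ the polynomial $[C]_\lambda$ has a simple zero at $C=0$, unless $\lambda$ contains the box $(s+1,r+1)$. That occurs only for $\lambda=\square$, where the zero is double. So $\ell=\lim_{C\to0}C\Phi_C$ is a well defined functional on $W$.

By (\ref{2.7}), $R_\lambda\in W$ for all $(1^{d+1})<\lambda\le\square$. By (\ref{2.10}),
\[
\ell(R_\lambda)=-m\lim_{C\to0}C^2\Phi_C(M_\lambda),
\]
which is zero for $\lambda<\square$ and non-zero for $\lambda=\square$. The $R_\lambda$ with $\lambda<\square$ span a hyperplane of $W$, by triangularity, and we have just seen that $R_\square$ is not in it. Hence $W\subset I_{d+1}$, and in particular $e_{d+1}\in I_{d+1}$.
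\end{proof}

\begin{remark}
For $\beta=2$ the last assertion of the proposition is the identity $3p_4=2\cL_1p_2-\cL_2p_1$. With the Gaussian weight, $\cE_k=\cL_k-zp_k+p_{k-1}$, and reduction of the right side gives the known equation $G'''-(z^2-4N)G'+zG=2N$ for the resolvent $G=\av{p_1}$. This is equivalent to (\ref{1.3}).
\end{remark}

\section{Differential equations and recursions for rational $\beta$}\label{S3}

\subsection{The correlation functions}

\begin{proof}[Proof of Theorem \ref{T2}]
Hold $y=(x_2,\dots,x_n)$ fixed. For $f\in\Lambda$ and $z\notin\mathbb R$, let $\av f_y$ be $N!/(N-n+1)!$ times the integral of $f\cP$ over the other $N-n+1$ variables. Then, with $\rho_{(0),N}=1$,
\begin{equation}\label{3.1}
\av1_y=\rho_{(n-1),N}(y),\qquad
\av{p_1}_y=\int\frac{\rho_{(n),N}(x,y)}{z-x}\,dx+\sum_{j=2}^n\frac{\av1_y}{z-x_j}.
\end{equation}
Integrating (\ref{2.6}) gives, as distributions in $y$,
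\begin{equation}\label{3.2}
\av{\cE_kf}_y=\sum_{j=2}^n\partial_{x_j}\Big(\frac{\sigma(x_j)}{(z-x_j)^k}\av f_y\Big).
\end{equation}

Say that an expression has \emph{level} at most $j$ if it equals $D\av{p_1}_y+D'\av1_y$, where $D,D'$ are differential operators in $(z,y)$ and $D$ has order at most $j-1$. Their coefficients are to be as in the theorem, with $z$ in place of $x_1$. We claim that $\av f_y$ has level at most $j$ for $f\in\Lambda_j$, $j\le d$, and level at most $j-1$ for $f\in I_j$, $j\le d+1$.

We use induction on $j$. Let $f=\cL_kg\in I_j$. By (\ref{3.2}), $\sigma(z)\av f_y$ is a combination of averages of degree at most $j-1$ and of first derivatives of $\av g_y$, where $\deg g\le j-2$. So $\av f_y$ has level at most $j-1$. Also $\av{p_j}_y=(-\partial_z)^{j-1}\av{p_1}_y/(j-1)!$ has level at most $j$. For $j\le d$, Proposition \ref{P2.1} now gives the claim for $\Lambda_j$.

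Since $p_{d+1}\in I_{d+1}$, we conclude that
\[
\partial_z^d\av{p_1}_y=D\av{p_1}_y+D'\av1_y,\qquad{\rm ord}\,D\le d-1 .
\]
Take the jump across the real axis at $z=x_1$, where $\sigma(x_1)\ne0$ and $x_1\ne x_2,\dots,x_n$. Only the integral in (\ref{3.1}) jumps, and we obtain (\ref{1.6}) in the sense of distributions.

By symmetry there is such an equation for each variable. By induction on the total order, every derivative of $\rho_{(n),N}$ is a rational combination of the $d^n$ derivatives of order less than $d$ in each variable. The vector $Y$ of these derivatives thus satisfies equations $\partial_{x_i}Y=\Omega_iY$, with rational matrices $\Omega_i$ that are regular on the set considered. So $Y$ is real analytic there, and (\ref{1.6}) holds pointwise.
\end{proof}

\subsection{The moments}
Write $\rho=\rho_{(1),N}$ and $\vartheta=x\,d/dx$. To (\ref{1.4}) we associate the operator
\begin{equation}\label{3.3}
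\cM=\sum_{l=0}^Lc_l(-\vartheta,N)\circ x^l .
\end{equation}
Its order is the largest degree in $k$ of the $c_l$.

\begin{lemma}\label{L3.1}
Let $\beta>0$ be arbitrary.

(i) If (\ref{1.4}) holds, then $\cM(x\rho)=0$ as a distribution on $x\neq0$. In the Laguerre case (\ref{1.4}) then holds for every integer $k>-a-1$.

(ii) Suppose that in the interior of the support $\rho$ is annihilated by a non-zero operator $D$ of order $e$, with coefficients polynomial in $x$ and $N$. Then (\ref{1.4}) holds with the $c_l$ of degree at most $e$ in $k$. Polynomial dependence on $a,b$ is preserved.
\end{lemma}

\begin{proof}
The left side of (\ref{1.4}) is the pairing of the distribution $\cM(x\rho)$ with $x^{k-1}$. In (i), all moments of $x^{k_0}\cM(x\rho)$ therefore vanish. Its Fourier transform is analytic in a strip about the real axis, so it is zero. Next pair $\cM(x\rho)$ with $x^{k-1}\phi(x/\epsilon)$, where $\phi$ is smooth, zero near $0$ and one near $\infty$. The $\vartheta$-derivatives of $\phi(x/\epsilon)$ are bounded uniformly in $\epsilon$. Letting $\epsilon\to0$ gives (\ref{1.4}) whenever $m_{k,N}$ converges.

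In (ii), $D\rho$ is a distribution of order at most $e$ supported at the zeros of $\sigma$, so $\sigma^{e+1}D\rho=0$ on $\mathbb R$. The operator $(x\sigma)^{e+1}D$ has the form $\cM\circ x$.
\end{proof}

Theorem \ref{T2} and Lemma \ref{L3.1}(ii) prove the existence half of Theorem \ref{T1}. For the Gaussian weight the length is easily controlled.

\begin{coro}
For the Gaussian weight and $\theta=r/s$ there is a non-trivial recursion $\sum_{l=0}^{d-1}c_l(k,N)\,m_{2k+2l,N}=0$ with polynomial coefficients.
\end{coro}

\begin{proof}
Give $z$ degree one. Then $\cE_k=(\cL_k-zp_k)+p_{k-1}$ has parts of degrees $k+1$ and $k-1$. So the reduction of $p_{d+1}$ yields an operator made of terms $x^i\partial_x^j$ with $i+j\in\{d,d-2,\dots\}$. The part of degree $d+1$ of the reduction is an identity
\[
p_{d+1}=\sum_{j=1}^d\gamma_jz^{d+1-j}p_j+\sum_{k\ge1}(\cL_k-zp_k)f_k,\qquad f_k\in\Lambda[z].
\]
At $p_1=z/\theta$, $p_2=p_3=\dots=0$ the last sum vanishes, so $\gamma_1=0$. Thus $x^d$ does not occur in the operator, and the shifts $i-j$ lie among the $d$ values $d-2,d-4,\dots,-d$. Taking moments gives the result.
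\end{proof}

\subsection{The Gaussian weight with $\beta$ odd}
The proof above computes the operator by linear algebra. For odd $\beta$, where $d=3\beta+2$, there is also a closed form. Define operators $D_k=D_k^{(\mu,n)}$ by $D_0=1$ and
\[
D_{k+1}=\Big(\theta\frac d{dx}-kx\Big)D_k+k(\mu-k+1)(k-1+\theta n)D_{k-1}\qquad(k\ge0).
\]

\begin{proposition}\label{P3.3}
For the Gaussian weight, $\beta$ an odd integer and $N\ge2$,
\[
D_{2\beta+1}^{(2\beta,N-2)}\,e^{x^2/2}\,D_{\beta+1}^{(\beta,N-1)}\,e^{x^2/2}\,\rho_{(1),N}(x)=0 .
\]
\end{proposition}

\begin{proof}
In the ensemble with $n$ eigenvalues, and with $z=x$, consider the formal series
\[
H=\sum_kG_k^{(\mu,n)}(x)\,y^k=\Big\langle\prod_i|x-x_i|^\mu(1-yu_i)^{-\theta}\Big\rangle .
\]
The coefficient $G_k$ converges for $\mu>k-1$. Insert $u_i/(1-yu_i)=1/(x-y-x_i)$ in the integrand, apply $\partial_{x_i}$, sum over $i$ and integrate. Order by order in $y$ this gives
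\[
yH_{yy}-\mu H_y+\theta H_x-y(x-y)H_y+\theta nyH=0 .
\]
Thus for $\mu>k$,
\[
(k+1)(\mu-k)G_{k+1}=\theta G_k'-kxG_k+(k-1+\theta n)G_{k-1},
\]
and so $D_{k+1}G_0=(k+1)!\,\mu(\mu-1)\cdots(\mu-k)\,G_{k+1}$.

Let $\mu\downarrow k\ge1$, working with distributions in $x$. Only the monomials $u_i^{k+1}$ in $G_{k+1}$ can diverge, and $(\mu-k)|v|^\mu v^{-k-1}\to(1-(-1)^k)\delta(v)$ against continuous functions. Hence $D_{k+1}^{(k,n)}G_0^{(k,n)}$ is zero for $k$ even, and is a constant multiple of $e^{-x^2/2}G_0^{(k+\beta,n-1)}$ for $k$ odd. Since $\rho_{(1),N}\propto e^{-x^2/2}G_0^{(\beta,N-1)}$, we apply this with $k=\beta$ and then with $k=2\beta$.
\end{proof}

\subsection{Scaling limits}

\begin{coro}\label{C3.4}
Assume (\ref{1.5}), and allow $a,b$ to depend on $N$. Suppose that after an $N$-dependent affine rescaling the $n$-point correlation measures converge vaguely. Then for each $i$ the limit is annihilated by a non-zero operator in $\partial_{x_i}$ alone, of order at most $d^n$, with coefficients polynomial in $x_1,\dots,x_n$.
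\end{coro}

\begin{proof}
By Theorem \ref{T2} and Cramer's rule, the derivatives $\partial_{x_i}^j\rho_{(n),N}$, $0\le j\le d^n$, satisfy a linear relation whose coefficients are polynomials of degree bounded independently of $N,a,b$. After multiplication by $(\Delta(x)\prod_j\sigma(x_j))^{d^n+1}$ it holds on all of $\mathbb R^n$ in the sense of distributions. Rescaling preserves the bounds on order and degree. Normalise the vector of coefficients to have norm one, and pass to a convergent subsequence.
\end{proof}

This applies to ${\rm Sine}_\beta$ and ${\rm Airy}_\beta$. They are limits in law of the Gaussian ensemble \cite{VV09,RRV11}, and the local law of \cite{BMP22} bounds all moments of the number of points in a microscopic interval, uniformly in $N$. For even $\beta$, explicit equations for the pair correlation of ${\rm Sine}_\beta$ are discussed in \cite{QV25}.

\section{Non-existence of a recursion for irrational $\beta$}\label{S4}

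In this section $\theta$ is irrational. The two propositions below complete the proof of Theorem \ref{T1}.

\subsection{The Jacobi weight}

\begin{proposition}
For any $a,b>-1$, the Jacobi moments satisfy no recursion (\ref{1.4}).
\end{proposition}

\begin{proof}
By (\ref{2.1}) and (\ref{2.3}), for $N\ge k\ge1$ the moment is the rational function of $N$
\begin{equation}\label{4.1}
m_k=k\sum_{|\lambda|=k}\frac{[0]'_\lambda[A]_\lambda[B]_\lambda}{h_\lambda h'_\lambda[C]_\lambda}.
\end{equation}
Let $\Pi(k)$ be the number of points of the $N$-plane at which one of $m_1,\dots,m_k$ has a pole. Suppose (\ref{1.4}) holds with $c_L\neq0$. For large $k$ the polynomial $c_L(k,\cdot)$ is non-zero and has bounded degree. Each pole of $m_{k+L}$ is a zero of this polynomial or a pole of an earlier moment. Hence $\Pi(k)=O(k)$.

For $i,j\ge1$ let $N_{ij}$ be the value of $N$ at which $C=\theta(i-1)-(j-1)$. As $\theta$ is irrational, these points are distinct, $[0]'_\lambda$ is never zero, and $[C]_\lambda$ vanishes at $N_{ij}$ only if $(i,j)\in\lambda$. The only partition of $ij$ containing this box is the rectangle $\lambda=(j^i)$. So $m_{ij}$ has a pole at $N_{ij}$ unless $[A]_\lambda[B]_\lambda=0$ there.

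Now $2A=C-a-b-2+2\theta$ and $2B=C+a-b$. An exception therefore requires $C-a-b$ or $C+a-b$ to lie in $2\mathbb Z+2\theta\mathbb Z$. Each of these conditions holds for at most one class of $(i,j)$ modulo $2$. So there is a class with no exceptions. It contains asymptotically $\frac14k\log k$ pairs with $ij\le k$, which contradicts $\Pi(k)=O(k)$.
\end{proof}

\subsection{The Gaussian and Laguerre weights}
Here the moments are polynomials in $N$, and we argue at fixed $N$ instead.

\begin{proposition}\label{P4.2}
For the Gaussian and Laguerre weights, a non-zero differential operator $D$ with polynomial coefficients that annihilates $\rho_{(1),N}$ on $(0,\infty)$ has order at least $N$.
\end{proposition}

By Lemma \ref{L3.1}(i), a recursion (\ref{1.4}) would give such operators of bounded order for all large $N$. So none exists.

\begin{proof}
Write $w(x)=x^ae^{-V(x)}$, with $V=x^2/2$ and $a=0$ in the Gaussian case, and $V=x$ in the Laguerre case. The map $V$ takes the sector $\Sigma=\{0<\arg x<\pi/\deg V\}$ onto the upper half plane, and
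\begin{equation}\label{4.2}
{\rm Re}\,V(x+v)\ge{\rm Re}\,V(x)+V(v)\qquad(x\in\overline\Sigma,\ v\ge0).
\end{equation}
Let $Z$ be the normalisation of (\ref{1.1}) on ordered configurations. For $1\le j\le N$ and $x\in\Sigma$ define, with principal branches,
\[
F_j(x)=\frac1Z\int\prod_{i=1}^jw(x+v_i)\prod_{l=1}^{N-j}w(y_l)\,|\Delta(v)\Delta(y)|^\beta\prod_{i,l}(x+v_i-y_l)^\beta\,dv_2\cdots dv_j\,dy .
\]
The integral is over $0=v_1<v_2<\dots<v_j$ and over ordered $y_l$ in the support of $w$. Then $F_j$ is analytic in $\Sigma$ and continuous up to the positive axis.

Let $\pi_l$ be the density of the $l$-th largest eigenvalue, and let $\omega=e^{i\pi\beta}$. For $x>0$, each pair with $y_l>x+v_i$ contributes a phase $\omega$. Summing over the interleavings of the $y$'s that exceed $x$ with $x+v_2,\dots,x+v_j$ gives
\begin{equation}\label{4.3}
F_j(x)=\sum_{l=j}^N\omega^{l-j}\begin{bmatrix}l-1\\ j-1\end{bmatrix}_\omega\pi_l(x).
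\end{equation}
The $q$-binomial identity $\sum_k\left[\begin{smallmatrix}n\\k\end{smallmatrix}\right]_\omega z^{n-k}(z;\omega)_k=1$, at $z=\omega$, then shows that
\begin{equation}\label{4.4}
\rho_{(1),N}=\sum_{l=1}^N\pi_l=\sum_{j=1}^N(\omega;\omega)_{j-1}F_j\qquad(x>0).
\end{equation}
No coefficient here vanishes, because $\omega$ is not a root of unity.

As $x\to+\infty$, (\ref{4.2}) gives $\pi_l(x)=O(x^Ke^{-lV(x)})$ for some $K$. Restricting $l-1$ eigenvalues to $(x,x+1)$ and the lower ones to $(1,2)$ gives a lower bound, and so $\log\pi_l(x)\sim-lV(x)$. By (\ref{4.3}) the $F_j$ obey the same estimates. They are thus linearly independent near $+\infty$, and it suffices to prove that $DF_j=0$ on $(0,\infty)$ for every $j$.

Assume this for all smaller indices. For $\phi\in C_c^\infty(0,1)$ put
\[
H(x)=e^{jV(x)}\int_0^1(DF_j)(x+v)\,\phi(v)\,dv,
\]
with the derivatives moved onto $\phi$ and the coefficients of $D$. This is analytic in $\Sigma$ and continuous up to the positive axis. It is bounded in $\Sigma$ by a constant times a power of $1+|x|$. Indeed the $j$ quantities $v+v_i$ can be taken as integration variables, (\ref{4.2}) controls the exponentials, and the factors $|x+v+v_i|^a$ are locally integrable since $a>-1$.

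On the positive axis, (\ref{4.4}) and the induction hypothesis express $DF_j$ through the $DF_l$ with $l>j$. Hence $H(x)=O(x^{K'}e^{-V(x)})$ as $x\to+\infty$. In the variable $\zeta=V(x)$, and for $M$ large, $H/(\zeta+i)^M$ is a bounded analytic function in the upper half plane whose boundary values decay exponentially as $\zeta\to+\infty$. A non-zero bounded analytic function $f$ has $\int_{\mathbb R}\log|f(\zeta)|\,(1+\zeta^2)^{-1}d\zeta>-\infty$. So $H=0$, and as $\phi$ is arbitrary, $DF_j=0$.
\end{proof}

\section{The minimal order in the Laguerre and Jacobi cases}\label{S5}

We prove Theorem \ref{T3}. By a recursion we mean here a relation (\ref{1.4}) for the Laguerre moments, with coefficients polynomial in $k,N,a$.

\subsection{Symmetries}\label{S5.1}
For $k\ge1$ the moment is the polynomial $m_k(\theta;A,B)$ given by (\ref{4.1}) without the factor $[C]_\lambda$. So a recursion is an identity in $N$ and $a$, which we now treat as indeterminates. Put
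\[
\kappa=\frac{B-A}\theta=\frac{a+1}\theta-1,\qquad\text{so that}\qquad\alpha(\nu)=\theta\nu(\nu+\kappa).
\]
Transposing the partitions in (\ref{4.1}) gives the known duality
\[
m_k(\theta;A,B)=(-\theta)^{k-1}m_k(1/\theta;-A/\theta,-B/\theta).
\]
Under this substitution $\alpha(\nu)$ becomes $\alpha(-\nu/\theta)$, and $\nu\mapsto-\nu/\theta$ maps the set $S$ for $1/\theta$ onto that for $\theta$. We may therefore assume $\theta\ge1$.

For $k\ge1$ the moments are symmetric in $A$ and $B$. Exchanging them thus turns a recursion into a recursion, and it turns $\alpha(\nu)$ into $\alpha(-\nu)$. By Lemma \ref{L3.1}(i) every recursion holds at $k=0$, where $m_0=A/\theta$. Applying this to the exchanged recursion, we see that the original one also holds at $k=0$ with $m_0$ replaced by $B/\theta$. Hence $k$ divides $c_0$, which is the factor $\nu=0$.

We have $S=\{0\}\cup S_+\cup(-S_+)$ with
\[
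S_+=\{j-i/\theta:\ 0\le i\le r-1,\ 1\le j\le s\}.
\]
So it remains to show that, in every recursion, $c_0$ vanishes at $k=-\alpha(\nu)$ for $\nu\in S_+$.

\subsection{Series solutions at the origin}
For $z<0$ let $K_j(z)=z^j\av{e_j}$. Integrate $\sum_i\partial_{x_i}(x_ig_i\cP)$ with $g_i=u_ie_{j-1}(u^{(i)})$, using $x_ig_i=zg_i-e_{j-1}(u^{(i)})$ and (\ref{2.9}). This gives
\begin{equation}\label{5.1}
zK_j'=\alpha(j)K_j+\theta j(j+1)K_{j+1}+z\big((N-j+1)K_{j-1}-jK_j\big)\qquad(j\ge1),
\end{equation}
a system of the type studied in \cite{FR12}. Write the right side as $(X+zY)K$, where $X,Y$ act on sequences $(K_j)_{j\ge1}$ with $K_0$ read as zero. The true value $K_0=1$ adds only the term $Nz$ to the equation for $j=1$.

Put $\nu^*=-\nu-\kappa$ and
\[
v_j(\nu)=\prod_{i=1}^{j-1}\frac{(\nu-i)(\nu+i+\kappa)}{i(i+1)},\qquad
\xi(\nu)=\frac{(N-\nu)(\nu+1)(\nu+1+\kappa)}{(2\nu+\kappa)(2\nu+1+\kappa)},
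\]
with $\xi_0(\nu)=-1-\xi(\nu)-\xi(\nu^*)$. Then $v(\nu^*)=v(\nu)$, and
\begin{equation}\label{5.2}
Xv(\nu)=\alpha(\nu)v(\nu),\qquad Yv(\nu)=\xi(\nu)v(\nu+1)+\xi_0(\nu)v(\nu)+\xi(\nu^*)v(\nu-1).
\end{equation}
The first relation is immediate. For the second, divide the $j$-th component by $v_j(\nu)$ and use
\[
\frac{v_{j-1}(\nu)}{v_j(\nu)}=\frac{j(j-1)}{(\nu-j+1)(\nu+j-1+\kappa)},\qquad
\frac{v_j(\nu+1)}{v_j(\nu)}=\frac{\nu(\nu+j+\kappa)}{(\nu-j+1)(\nu+1+\kappa)}.
\]
Both sides are then rational in $j$ and bounded at infinity. They have the same residues at their poles $j=\nu+1$ and $j=\nu^*+1$, and both equal $-1$ at $j=1$.

Define $b_{n,k}=b_{n,k}(\nu)$ by $b_{0,k}=\delta_{k,0}$ and, for $n\ge1$,
\begin{multline}\label{5.3}
\big(n+\alpha(\nu)-\alpha(\nu+k)\big)b_{n,k}\\
=\xi(\nu+k-1)b_{n-1,k-1}+\xi_0(\nu+k)b_{n-1,k}+\xi((\nu+k+1)^*)b_{n-1,k+1}.
\end{multline}
By (\ref{5.2}), this says that $\sum b_{n,k}z^{\alpha(\nu)+n}v(\nu+k)$ solves $zK'=(X+zY)K$. Its first component is
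\[
\psi_\nu=\sum_{n\ge0}\sum_{|k|\le n}b_{n,k}(\nu)\,z^{\alpha(\nu)+n}.
\]
The $b_{n,k}$ are polynomial in $N$ and rational in $\kappa$, and $b_{n,k}(\nu^*)=b_{n,-k}(\nu)$.

Call $\nu\in\mathbb Q$ \emph{admissible} if $\cM\psi_\nu=0$, identically in $N$ and $\kappa$, for the operator (\ref{3.3}) of every recursion. The lowest term of this identity says that $c_0$ vanishes at $k=-\alpha(\nu)$. The coefficients of $\cM\psi_\nu$ are rational in $\kappa$. So to prove admissibility it is enough to show, for each $n_0$, that the first $n_0$ of them vanish at infinitely many values of $\kappa$.

\subsection{Two residue calculations}

\begin{lemma}\label{L5.1}
The integers $j=1,\dots,s$ are admissible.
\end{lemma}

\begin{proof}
For $a$ large, the functions $K_j(z)$ have Taylor expansions at $z=0^-$ to any prescribed order. That of $K_1$ is $\psi=-\sum_{n\ge1}m_{-n}z^n$. The coefficient of $z^n$ in $(K_j)_{j\geq1}$ is supported on $j\le n$, so it has the form $\sum_{k=1}^n\tilde b_{n,k}v(k)$, and $\sum_k\tilde b_{n,k}=-m_{-n}$. Note that $\xi(1^*)=0$. By (\ref{5.1}) and (\ref{5.2}), $\tilde b_{1,1}=-N/a$ and the $\tilde b_{n,k}$ satisfy (\ref{5.3}) with $\nu=0$ for $n\ge2$. By Lemma \ref{L3.1}(i), $\cM\psi$ has no terms of degree greater than $L$. All these are identities of rational functions in $N$ and $\kappa$.

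For a large integer $J$, let $\kappa_J$ be given by $\theta(j+\kappa_J)=J$, that is $a=J-1-\theta(j-1)$. Since $j\le s$, the product $[-a]_\lambda$ vanishes there only if $(j,J)\in\lambda$, and $[0]'_\lambda\ne0$ for $\lambda=(J^j)$. By (\ref{2.1}) and (\ref{2.4}), $m_{-n}$ is regular at $\kappa_J$ for $n<jJ$ and has a simple pole for $n=jJ$.

At $\kappa_J$ the coefficients on the right of (\ref{5.3}) are regular for $k\ge1$. Moreover $\alpha(k)$ is increasing for $k\ge1$, with $\alpha(j)=jJ$ and $\alpha(j+1)>jJ+n_0$. For each $n$, the factor $n-\alpha(k)$ thus vanishes for at most one $k$. Since $\sum_k\tilde b_{n,k}$ is regular, induction shows that every $\tilde b_{n,k}$ with $n<jJ$ is regular. At $n=jJ$ only $\tilde b_{jJ,j}$ has a pole, and no factor vanishes for $jJ<n\le jJ+n_0$.

The residues of $\tilde b_{jJ+n,j+k}$, $1\le n\le n_0$, therefore satisfy (\ref{5.3}) with $\nu=j$. To this order, the residue of $\psi$ is a non-zero multiple of $\psi_j$. Taking residues in $\cM\psi$ shows that the first $n_0$ coefficients of $\cM\psi_j$ vanish at $\kappa_J$ for all large $J$.
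\end{proof}

\begin{lemma}\label{L5.2}
Let $\nu=j-i/\theta$ with $1\le j\le s$ and $0\le i\le r-2$. If $\nu$ is admissible, then so is $\nu-1/\theta$.
\end{lemma}

\begin{proof}
Here $r\ge2$, so $\theta>1$. For a large integer $J$, let $\kappa_J$ be given by $2\nu+\kappa_J=1/\theta-J$. This is not an integer, so the coefficients on the right of (\ref{5.3}) are regular at $\kappa_J$. The factor on the left becomes
\[
n-k+\theta k(J-k).
\]
Let $1\le n\le J+n_0$ and $|k|\le n$. For $0\le k\le J$ the factor vanishes only at $n=k=J$. For $k<0$ or $k>J$ it is at most $J+n_0-\theta J$, which is negative for large $J$. So the first pole at $\kappa_J$ can only occur in
\[
b_{J,J}=\prod_{k=1}^J\frac{\xi(\nu+k-1)}{k+\alpha(\nu)-\alpha(\nu+k)}.
\]
No numerator vanishes. Indeed $N$ is an indeterminate, $\nu$ is not a negative integer, and $\nu+\kappa_J\equiv(i+1)/\theta$ modulo $1$ is not an integer. Thus $b_{J,J}$ has a simple pole.

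At $\kappa_J$ we have $\alpha(\nu)+J=\alpha(\nu+J)$. Hence the residues of $b_{J+n,J+k}$, $1\le n\le n_0$, satisfy (\ref{5.3}) with $\nu+J$ in place of $\nu$. Also $(\nu+J)^*=\nu-1/\theta$. To this order, the residue of $\psi_\nu$ is therefore a non-zero multiple of $\psi_{\nu-1/\theta}$. Taking residues in $\cM\psi_\nu=0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemmas \ref{L5.1} and \ref{L5.2} every $\nu\in S_+$ is admissible. The $d$ factors $k+\alpha(\nu)$ are distinct, so the divisibility follows from subsection \ref{S5.1}.

By Lemma \ref{L3.1}(ii), a Laguerre equation of order less than $d$ would give a recursion of degree less than $d$ in $k$. After a shift of $k$ it has $c_0\ne0$, which is impossible. In the Jacobi case $b^km_{k,N}^{(J)}\to m_{k,N}^{(L)}$ as $b\to\infty$. The leading term in $b$ of a Jacobi recursion is thus a non-trivial Laguerre recursion of no greater degree in $k$. Finally, order $d$ is attained by Theorem \ref{T2}.
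\end{proof}

\begin{remark}
The moments are rational over $\mathbb Q$ in $N,a,b$, and (\ref{1.4}) is linear in the coefficients of the $c_l$. So $d$ is also the least order for fixed transcendental $a$ in the Laguerre case, and for fixed algebraically independent $a,b$ in the Jacobi case.
\end{remark}

\section{The $q$-Pearson equation and the $(q,t)$ ensembles}\label{S6}

\subsection{A discrete loop equation}
The $q$-Pearson equation for (\ref{1.8}) reads $(1-qx)w(qx)=q^a(1-qcx)w(x)$. Put $\gamma=q^{a+1}t^{N-1}$ and
\[
E_l^+(x)=\gamma(1-qcx_l)\prod_{j\ne l}\frac{tx_l-x_j}{x_l-x_j},\qquad
E_l^-(x)=(1-x_l)\prod_{j\ne l}\frac{x_l-tx_j}{x_l-x_j}.
\]
These are bounded, since $x_{i+1}/x_i\le t$. If the configuration $x'$ is obtained from $x$ by $x_l\mapsto qx_l$, then (\ref{1.9}) gives
\begin{equation}\label{6.1}
\cP(x)E_l^+(x)=\cP(x')E_l^-(x').
\end{equation}
Moreover $E_l^\pm(x)=0$ whenever the move $x_l\mapsto q^{\pm1}x_l$ leaves the set of configurations.

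Let $\theta=r/s$ and $n=r+s$. For small $y=(y_1,\dots,y_n)$ define
\[
\phi(x)=\prod_{i\le r}(1-xy_i)\prod_{i>r}\frac{(txy_i;q)_\infty}{(xy_i;q)_\infty},\qquad f=\prod_{l=1}^N\phi(x_l),\qquad F(y)=\av f .
\]
Then $\phi(qx)/\phi(x)=U^+(x)/U^-(x)$, where
\[
U^+(x)=\prod_{i\le r}(1-qxy_i)\prod_{i>r}(1-xy_i),\qquad U^-(x)=\prod_{i\le r}(1-xy_i)\prod_{i>r}(1-txy_i).
\]
The next statement is a loop equation of Nekrasov type; cf.\ \cite{BGG17,DK19}.

\begin{proposition}\label{P6.1}
For $|z|>1/q$, the average
\[
\mathcal R(z)=\Big\langle f\Big(\gamma(1-qcz)U^+(z)\prod_l\frac{tz-x_l}{z-x_l}+(1-qz)U^-(z)\prod_l\frac{qz-tx_l}{qz-x_l}\Big)\Big\rangle
\]
is a polynomial of degree at most $n+1$. Its coefficients of $z^0$ and $z^{n+1}$ are $F$ times polynomials in $y$ and $t^N$.
\end{proposition}

\begin{proof}
Expand the two terms in partial fractions. The first has residue $(t-1)x_lU^+(x_l)E_l^+(x)f(x)$ at $z=x_l$. For the configuration $x'$, the second has residue $(1-t)x_lU^-(x_l)E_l^-(x')f(x')$ at $z=x_l'/q=x_l$. By (\ref{6.1}) the pole terms cancel in the average. So do their values at $z=0$, which are bounded. Thus $\mathcal R$ is the average of the polynomial parts, and its constant term is $(\gamma+t^N)F$. The coefficient of $z^{n+1}$ is read off by letting $z\to\infty$.
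\end{proof}

\subsection{Existence for rational $\theta$}
Let $T_i$ multiply $y_i$ by $t$ if $i\le r$, and by $q$ if $i>r$. At a zero of $U^+$ or $U^-$ only one term of $\mathcal R$ survives. Up to non-zero factors, which are rational functions of $y$ times powers of $t^N$, we find
\[
\begin{array}{lll}
\mathcal R(1/(qy_i))\propto T_iF,\quad&\mathcal R(1/y_i)\propto T_i^{-1}F\quad&(i\le r),\\[2pt]
\mathcal R(1/(ty_i))\propto T_iF,&\mathcal R(1/y_i)\propto T_i^{-1}F&(i>r).
\end{array}
\]
By Proposition \ref{P6.1}, $\mathcal R$ is determined by $F$ and by its values at $n$ distinct non-zero points. So for any signs $\epsilon_1,\dots,\epsilon_n$, each $T_i^{\pm1}F$ is a linear combination of $F,T_1^{\epsilon_1}F,\dots,T_n^{\epsilon_n}F$. The coefficients are rational in $y$ and Laurent polynomials in $t^N$.

It follows that every $T^\nu F$, $\nu\in\mathbb Z^n$, is such a combination of the $2^n$ functions with $\nu\in\{0,1\}^n$. To see this, use induction on $\|\nu\|=\sum_i|\nu_i-\frac12|$. If $\nu\notin\{0,1\}^n$, it has a neighbour $\nu'$ with $\|\nu'\|=\|\nu\|-1$. Apply the relation at $\nu'$, with each $\epsilon_j$ pointing from $\nu_j'$ towards $\frac12$. All the points used then have norm at most $\|\nu'\|$.

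Put $Q=q^r=t^s$. The dilation $y\mapsto Qy$ is a product of the $T_i$. Hence there are polynomials $C_j$, not all zero, such that for all $N$
\begin{equation}\label{6.2}
\sum_{j=0}^{2^n}C_j(t^N,y)F(Q^jy)=0 .
\end{equation}
Now substitute
\[
y_i=\zeta q^{i-1}(1+\varepsilon\delta_i)\quad(i\le r),\qquad y_{r+j}=\zeta t^{j-1}(1+\varepsilon\delta_{r+j})\quad(j\le s).
\]
Choose the constants $\delta_i$ generically, so that $\delta_1\ne\delta_{r+1}$ and the $C_j$ are not all zero as polynomials in $(t^N,\zeta,\varepsilon)$. We have
\[
\log f=\sum_{k\ge1}\frac{p_k(x)}k\Big(\frac{1-t^k}{1-q^k}\sum_{i>r}y_i^k-\sum_{i\le r}y_i^k\Big),
\]
and this vanishes at $\varepsilon=0$ because $q^r=t^s$. So $F=1+\varepsilon G(\zeta)+O(\varepsilon^2)$, where
\[
G(\zeta)=\sum_{k\ge1}\omega_km_{k,N}\zeta^k,\qquad
\omega_k=\frac{1-t^k}{1-q^k}\sum_{j\le s}\delta_{r+j}t^{(j-1)k}-\sum_{i\le r}\delta_iq^{(i-1)k}.
\]
Divide (\ref{6.2}) by the largest power of $\varepsilon$ common to the $C_j$, and let $C_j^0(t^N,\zeta)$ be the resulting values at $\varepsilon=0$. These are not all zero. The coefficient of $\varepsilon$ shows that $\sum_jC_j^0(t^N,\zeta)G(Q^j\zeta)$ is a polynomial in $\zeta$ of degree bounded independently of $N$.

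Equating the higher coefficients to zero gives a non-trivial recursion for $\omega_km_{k,N}$, with coefficients polynomial in $Q^k$ and $t^N$. Finally $\omega_k$ is rational in $q^k,t^k$ and tends to $\delta_{r+1}-\delta_1\ne0$. Clearing denominators gives (\ref{1.10}).

\subsection{Non-existence for irrational $\theta$}
The $j$-th smallest particle lies on the lattice $t^{N-j}q^{\mathbb Z_{\ge0}}$. For irrational $\theta$ these lattices are disjoint. Let $\pi_j(m)$ be the probability that this particle is at $t^{N-j}q^m$, with $\pi_j(m)=0$ unless $1\le j\le N$ and $m\ge0$.

The probability (\ref{1.9}) is $\prod_ix_i^{a+1+2\theta(N-i)}$ times a bounded function. This function tends to a positive limit when the $j$ smallest particles are scaled together towards $0$. Dominated convergence gives, with $\alpha$ as in (\ref{1.7}),
\begin{equation}\label{6.3}
\pi_j(m)\sim K_j\,q^{m\alpha(j)}\quad(m\to\infty),\qquad K_j>0\quad(1\le j\le N).
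\end{equation}

Suppose that (\ref{1.10}) holds. For fixed large $N$ write its coefficients as $c_l=\sum_{\mu,\nu}c_{l\mu\nu}(q^\mu t^\nu)^{k+l}$. The $c_{l\mu\nu}$ are not all zero, and the ranges of $l,\mu,\nu$ do not depend on $N$. Consider the finite complex measure on $(0,1]$ whose mass at $x=t^{N-j}q^m$, for $j,m\in\mathbb Z$, is
\begin{equation}\label{6.4}
\sum_{l,\mu,\nu}c_{l\mu\nu}\,x^l\,\pi_{j+\nu}(m-\mu).
\end{equation}
Its $k$-th moment is the left side of (\ref{1.10}). The measure is therefore zero, and (\ref{6.4}) vanishes for all $j$ and $m$.

Let $\nu_0$ be the least $\nu$ that occurs, and let $l_0$ be the least $l$ that occurs together with $\nu_0$. Choose $j_0\ge1$ so that $\alpha(i+1)-\alpha(i)=a+1+2\theta i$ exceeds $L$ for $i\ge j_0$. For $i=j+\nu_0\in[j_0,N]$, divide (\ref{6.4}) by $q^{m(\alpha(i)+l_0)}$ and let $m\to\infty$. By (\ref{6.3}) only the terms with $(l,\nu)=(l_0,\nu_0)$ survive, and
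\[
\sum_\mu c_{l_0\mu\nu_0}\,q^{-\mu\alpha(i)}=0\qquad(j_0\le i\le N).
\]
A non-zero polynomial of bounded degree would then have $N-j_0+1$ distinct roots. This is impossible for large $N$, and the proof of Theorem \ref{T4} is complete.

\end{document}
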